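# A short proof of the $L\log\log L$ inequality for singular maximal functions and Radon transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeger, Tao and Wright proved that lacunary maximal functions and singular Radon transforms associated to hypersurfaces of finite type curvature are of weak type $L\log\log L$. We give a short proof, for both operators at once and for arbitrary dilation groups. It uses one stopping time and one summation by parts, and no Calderón–Zygmund decomposition. The method also applies to curves in every dimension.

## 1. Introduction

Fix $d\ge 2$, a compact smooth hypersurface $\Sigma\subset\mathbb R^d$ with surface measure $\sigma$, and a measure $\mu=\chi\,d\sigma$ with $\chi\in C_0^\infty(\mathbb R^d)$. Except in Theorem 1.3 and its applications, we impose the following condition.

**Curvature Assumption.** *There is no point of $\Sigma$ at which the Gaussian curvature vanishes to infinite order.*

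Let $P$ be a real $d\times d$ matrix with spectrum in the open right half plane, and put $\delta_k=2^{kP}$ for $k\in\mathbb Z$. The dilates $\nu_k$ of a finite measure $\nu$ are given by $\nu_k*f(x)=\int f(x-\delta_ky)\,d\nu(y)$. We study
$$
\mathcal Mf=\sup_{k\in\mathbb Z}|\mu_k*f|,\qquad T_Nf=\sum_{|k|\le N}\mu_k*f .
$$

For the $L^p$ theory, $p>1$, see Stein and Wainger [12] and Duoandikoetxea and Rubio de Francia [6]. The weak type $(1,1)$ problem appears to be still open. Christ and Stein [4] obtained an $L\log L$ estimate, and Christ [3] obtained Hardy space estimates for the sphere and the parabola. Theorems 1.1 and 1.2 below are due to Seeger, Tao and Wright [9]. A correction to the exceptional set estimate in [9] is noted in [10], and a less technical version of the argument, for spheres, is in [8]. For lacunary spherical means, Cladek and Krause [5] have gone further, to $L\log\log\log L\,(\log\log\log\log L)^{1+\epsilon}$, by a longer argument that uses the geometry of the sphere.

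**Definition.** *Let $\Phi(t)=t\log\log(e^2+t)$. An operator $S$ is of weak type $L\log\log L$ if, for some constant $C$,*
$$
|\{|Sf|>\alpha\}|\le\int\Phi\big(C|f(x)|/\alpha\big)\,dx \tag{1.1}
$$
*whenever $\alpha>0$ and $\int\Phi(|f|)<\infty$.*

**Theorem 1.1.** *$\mathcal M$ is of weak type $L\log\log L$.*

**Theorem 1.2.** *Suppose also that $\int d\mu=0$. If $\int\Phi(|f|)<\infty$, then $T_Nf$ converges in measure to a function $Tf$, and $T$ is of weak type $L\log\log L$.*

Our main purpose is to give a simple proof of these two theorems. A variant of the proof gives a more general statement, which we believe is new.

**Theorem 1.3.** *Let $\beta>0$ and $1<p\le2$. Let $\mu$ be a compactly supported finite Borel measure such that, for $0<r\le1$,*
$$
\operatorname{supp}\mu\ \text{ can be covered by } O(r^{-\beta})\text{ balls of radius } r. \tag{1.2}
$$
*Suppose that, for every $\eta$ with $\widehat\eta\in C_0^\infty(\mathbb R^d\setminus\{0\})$,*
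$$
\|\mu*[r^{-d}\eta(\cdot/r)]*u\|_p\le C_\eta\, r^{\beta/p'}\|u\|_p,\qquad 0<r\le 1. \tag{1.3}
$$
*Then Theorems 1.1 and 1.2 hold for $\mu$.*

### 1.4. Remarks and examples

**1.4.1.** The overall plan comes from [9], which builds on [3]. Small scales are absorbed in an exceptional set, about $\log\log|f|$ intermediate scales are estimated in $L^1$, and large scales are estimated in $L^2$. Our stopping condition is a form of the *thickness* of [9]. Greedy removal of heavy cubes was used in the isotropic case in [5], inside each Whitney cube.

**1.4.2.** The simplification comes from applying the stopping time directly to $f$ and then using Lemma 4.1. That lemma is a Fourier analogue of Burkholder's $L^2$ estimate for stopped martingales [1, Lemma 2.1], and it requires no cancellation. We therefore need no Whitney cubes, level set decomposition, polynomial projections, or bounds for the kernel $\widetilde\mu*\mu$. The singular integral needs no separate estimates.

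**1.4.3.** Conditions (1.2) and (1.3) are those of Seeger and Wright [10]. Under their covering condition, Theorem 1.3 answers Problem (d) in the introduction of [10].

For an example, let $\mu$ be a smooth compactly supported density on a smooth curve $\gamma$ with $\det(\gamma',\dots,\gamma^{(d)})\ne0$. Ko, Lee and Oh [7] proved that convolution with $\mu$ maps $L^s$ to the Sobolev space $L^s_{1/s}$ for $2(d-1)<s<\infty$. By duality, (1.3) holds with $\beta=1$ and $p=s'$. Thus the maximal function and the Hilbert transform along $(t,t^2,\dots,t^d)$ are of weak type $L\log\log L$. The question of improving on $L\log L$ for such curves was raised at the end of [9, §5].

In §2 we normalize the dilations and record the only consequence of curvature that we need. The stopping time is constructed in §3, and the main estimate is in §4. Theorems 1.1 and 1.2 are deduced in §5. The last section proves Theorem 1.3 and is not needed for the first two theorems.

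## 2. Dilations and curvature

Implicit constants may depend on $\mu$ and $P$, but never on $f$, $N$ or the integer indices. We write $\|\nu\|$ for total variation and $j_+=\max(j,0)$. Until §6 we set $\beta=d-1$, so that (1.2) holds.

The Euclidean norm $|x|_*^2=\sum_{k\ge0}|\delta_{-k}x|^2$ satisfies $|\delta_{-1}x|_*^2=|x|_*^2-|x|^2$, so $\delta_{-1}$ is a strict contraction in this norm. Our hypotheses and conclusions are invariant under linear changes of variables. We may therefore assume that $\|\delta_{-1}\|\le 1/q$ for some $q>1$. Then
$$
|\delta_1x|\ge q|x|,\qquad |\delta_1^*\xi|\ge q|\xi|. \tag{2.1}
$$
For $k,j\in\mathbb Z$ and a function $\theta$, put
$$
B_{k,j}=\delta_k\{x:|x|<q^{-j}\},\qquad A_{k,j}=\{\xi: q^j\le|\delta_k^*\xi|<q^{j+1}\},
$$
$$
\theta_{k,j}(x)=q^{jd}(\det\delta_k)^{-1}\theta(q^j\delta_{-k}x).
$$
By (2.1), $B_{k-s,j-s}\subset B_{k,j}$ for $s\ge0$, and for fixed $j$ the sets $A_{k,j}$ are pairwise disjoint. Let $\phi(x)=e^{-\pi|x|^2}$, and normalize the Fourier transform so that $\widehat\phi=\phi$.

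Given an integer $m\ge1$, we say that a measure $\nu$ has *order $m$* if
$$
\|\nu\|\le1,\qquad |\widehat\nu(\xi)|\le\min\{|\xi|,\ (q^{-m}|\xi|)^{-\beta/2}\}.
$$
In that case
$$
|\widehat{\nu_k}|\lesssim \min\{q^j,1\}\,q^{-\beta(j-m)_+/2}\quad\text{on }A_{k,j}. \tag{2.2}
$$

The following lemma is the standard decomposition according to the size of the curvature; compare [11] and [9, §5].

**Lemma 2.1.** *Let $c=\int d\mu$. Then $\mu=c\phi+\sum_{n}c_n\nu^n$, where $c_n\ge0$, $\nu^n$ has order $m_n$, and $\sum_n c_nm_n<\infty$.*

**Proof.** By a partition of unity and a rotation, we may assume that $\mu$ is the image of $a(y)\,dy$, $a\in C_0^\infty(\mathbb R^{d-1})$, under a smooth map $y\mapsto(y,\psi(y))$. Put $h=\det\psi''$. (If the chart meets a boundary of $\Sigma$, so that $y$ is restricted to a smooth region $\{\rho\ge0\}$, take $h=\rho\det\psi''$. The amplitudes $b_n$ below then vanish near the boundary.)

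Near each point of $\operatorname{supp}a$, either $h$ or a directional derivative of $h$ of some order is bounded away from zero. Recall that $|g^{(l)}|\ge1$ on an interval implies $|\{|g|\le t\}|\le C_lt^{1/l}$ there; see [2]. By Fubini's theorem and compactness, there is $\varepsilon>0$ with
$$
|\{y\in\operatorname{supp}a:|h(y)|\le t\}|\lesssim t^\varepsilon .
$$
A smooth dyadic partition of unity in the values of $h$ gives $a=\sum_{n\ge1}b_n$ almost everywhere, where $|h|\approx2^{-n}$ on $\operatorname{supp}b_n$ and $|\partial^\gamma b_n|\le C_\gamma 2^{n|\gamma|}$. We claim that the corresponding measures $\lambda^n$ satisfy
$$
\|\lambda^n\|\lesssim2^{-\varepsilon n},\qquad|\widehat{\lambda^n}(\xi)|\lesssim2^{Cn}|\xi|^{-\beta/2}. \tag{2.3}
$$

The first bound is clear. For the second, split $b_n$ into $O(2^{n(d-1)})$ pieces $b$ that obey the same derivative bounds and are supported in balls of radius $\varepsilon_12^{-n}$. On $\operatorname{supp}b_n$ we have $|\psi''(y)v|\gtrsim2^{-n}|v|$, by Cramer's rule. Hence, if $\varepsilon_1$ is small,
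$$
|\nabla\psi(y+v)-\nabla\psi(y)|\gtrsim2^{-n}|v|\qquad\text{for } y,\ y+v\in\operatorname{supp}b.
$$
Let $I(\xi)=\int e^{-2\pi i(\xi'\cdot y+\xi_d\psi(y))}b(y)\,dy$. If $|\xi'|$ exceeds a large multiple of $|\xi_d|$, integration by parts gives $|I(\xi)|\lesssim 2^{Cn}(1+|\xi|)^{-d}$. Otherwise $|\xi_d|\approx|\xi|$, and $d$ integrations by parts in $y$ give
$$
\begin{aligned}
|I(\xi)|^2&\le\int\Big|\int e^{-2\pi i\xi_d(\psi(y+v)-\psi(y))}\,b(y+v)\overline{b(y)}\,dy\Big|\,dv\\
&\lesssim2^{Cn}\int_{\mathbb R^{d-1}}(1+|\xi||v|)^{-d}\,dv\lesssim2^{Cn}|\xi|^{-\beta}.
\end{aligned}
$$
This proves (2.3).

The measure $\lambda^n-(\int d\lambda^n)\phi$ also satisfies (2.3). It has integral zero and first absolute moment $O(2^{-\varepsilon n})$, so its Fourier transform is $O(2^{-\varepsilon n}|\xi|)$. It therefore equals $C2^{-\varepsilon n}\nu^n$ with $\nu^n$ of order $O(n)$. Summing in $n$ finishes the proof. ∎

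## 3. The stopping time

Fix a positive integer $N$ and a Borel function $f$ with $\int\Phi(|f|)<\infty$. Note that $\|f\|_1\lesssim\int\Phi(|f|)$. In this section we use only the covering property (1.2) of $\mu$.

**Proposition 3.1.** *There are a Borel function $\kappa:\mathbb R^d\to\mathbb Z\cup\{-\infty\}$ and a set $\mathcal O$ with $|\mathcal O|\lesssim\|f\|_1$ such that the functions*
$$
F_k=f\,\mathbf 1_{\{\kappa<k\}}
$$
*have the following properties for $k\le N$.*

(i) *$\mu_k*f=\mu_k*F_k$ almost everywhere outside $\mathcal O$.*

(ii) *For every Schwartz function $\theta$ and all integers $j$ and $s\ge0$,*
$$
\big\|\,|\theta_{k,j}|*|F_{k-s}|\,\big\|_\infty\le C_\theta\, q^{\beta(j-s)_+}.
$$

**Proof.** Start with $F_{N+1}=f$ and proceed downwards in $k$. Given $F_{k+1}$, call a translate $B$ of $B_{k,j}$, with $j\ge0$, *heavy* if
$$
\int_B|F_{k+1}|>q^{\beta j}|B|.
$$
Let $U_k$ be the union of all heavy translates, over all $j\ge0$, and put $F_k=F_{k+1}\mathbf 1_{\mathbb R^d\setminus U_k}$. Let $\kappa(x)$ be the largest $k\le N$ with $x\in U_k$, or $-\infty$ if there is none. Then $F_k=f\mathbf 1_{\{\kappa<k\}}$. Since $F_k$ vanishes on the heavy translates,
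$$
\int_B|F_k|\le q^{\beta j}|B|\quad\text{for every translate $B$ of }B_{k,j},\ j\ge0. \tag{3.1}
$$

Define
$$
S=\bigcup_{s\ge0}\delta_{-s}(\operatorname{supp}\mu),\qquad\mathcal O=\bigcup_{k\le N}(U_k+\delta_kS).
$$
If $x\notin\mathcal O$ and $y\in\operatorname{supp}\mu$, then $x-\delta_ky\notin U_{k'}$ for $k\le k'\le N$. Thus $f(x-\delta_ky)=F_k(x-\delta_ky)$, which gives (i).

To estimate $|\mathcal O|$, we first cover $S$. Let $j\ge0$. For $0\le s\le j$, (1.2) and (2.1) show that $\delta_{-s}(\operatorname{supp}\mu)$ is covered by $O(q^{\beta(j-s)})$ balls of radius $q^{-j}$. The sets with $s>j$ all lie in one ball of radius $O(q^{-j})$. Hence $S$ is covered by $O(q^{\beta j})$ balls of radius $q^{-j}$. If $B$ is a heavy translate of $B_{k,j}$ and $5B$ is its concentric dilate, it follows that
$$
|5B+\delta_kS|\lesssim q^{\beta j}|B|<\int_B|F_{k+1}|=\int_B|F_{k+1}-F_k|.
$$
For fixed $k$, the heavy sets are the images under $\delta_k$ of balls of radius at most one. By Vitali's covering lemma, there is a disjoint subfamily whose dilates $5B$ cover $U_k$. Summing over this subfamily and then over $k$, we get
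$$
|\mathcal O|\lesssim\sum_{k\le N}\|F_{k+1}-F_k\|_1\le\|f\|_1 .
$$

For (ii), let $B=B_{k-s,(j-s)_+}$ and $\theta^\sharp(x)=\sup_{|y|<1}|\theta(x+y)|$. Since $B\subset B_{k,j}$,
$$
|\theta_{k,j}|\le(\theta^\sharp)_{k,j}*|B|^{-1}\mathbf 1_B .
$$
By (3.1), $|B|^{-1}\mathbf 1_B*|F_{k-s}|\le q^{\beta(j-s)_+}$. So (ii) holds with $C_\theta=\|\theta^\sharp\|_1$. ∎

## 4. The main estimate

From now on, sums and maxima in $k$ are taken over $|k|\le N$.

**Lemma 4.1.** *Let $G_k=f\mathbf 1_{E_k}$, where the measurable sets $E_k$ increase with $k$. Then, for every $j\in\mathbb Z$,*
$$
\Big\|\sum_k\mathbf 1_{A_{k,j}}|\widehat{G_k}|\Big\|_2^2\lesssim\|f\|_1\,\max_k\big\|\phi_{k,j}*|G_k|\big\|_\infty .
$$

**Proof.** With $t=q^{-j}|\delta_k^*\xi|$, (2.1) gives
$$
\widehat{\phi_{k,j}}(\xi)-\widehat{\phi_{k+1,j}}(\xi)\ge e^{-\pi t^2}-e^{-\pi q^2t^2}\gtrsim\mathbf 1_{A_{k,j}}(\xi).
$$
Put $G_{-N-1}=0$. We use the disjointness of the $A_{k,j}$, sum by parts (dropping a nonpositive boundary term), and apply Parseval's formula:
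$$
\begin{aligned}
\Big\|\sum_k\mathbf 1_{A_{k,j}}|\widehat{G_k}|\Big\|_2^2
&\lesssim\sum_k\int\big(\widehat{\phi_{k,j}}-\widehat{\phi_{k+1,j}}\big)|\widehat{G_k}|^2\\
&\le\sum_k\int\widehat{\phi_{k,j}}\,\big(|\widehat{G_k}|^2-|\widehat{G_{k-1}}|^2\big)\\
&=\sum_k\operatorname{Re}\int\big[\phi_{k,j}*(G_k+G_{k-1})\big]\,\overline{(G_k-G_{k-1})}.
\end{aligned}
$$
The lemma follows, because $|G_{k-1}|\le|G_k|$ and $\sum_k\|G_k-G_{k-1}\|_1\le\|f\|_1$. ∎

We apply the lemma after delaying the stopping time by about $\log\log|f(x)|$ steps at the point $x$.

**Proposition 4.2.** *Let $\nu$ have order $m$. There is a splitting $F_k=G_k+H_k$ such that*
$$
\sum_k\|\nu_k*H_k\|_1\lesssim m\int\Phi(|f|), \tag{4.1}
$$
$$
\Big\|\sum_k|\widehat{\nu_k}\,\widehat{G_k}|\Big\|_2\lesssim m\,\|f\|_1^{1/2}. \tag{4.2}
$$

**Proof.** Let $L(t)=m+\big\lceil\tfrac4\beta\log_q\log(e+t)\big\rceil$ and set
$$
G_k=f\,\mathbf 1_{\{\kappa+L(|f|)<k\}},\qquad H_k=f\,\mathbf 1_{\{\kappa<k\le\kappa+L(|f|)\}}. \tag{4.3}
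$$
Then $\sum_k|H_k|\le|f|L(|f|)\lesssim m\,\Phi(|f|)$, which gives (4.1).

Since $L$ is nondecreasing, for every $t\ge0$ we have
$$
|G_k|\le t+|F_{k-L(t)}|. \tag{4.4}
$$
Fix $j$, write $i=(j-m)_+$, and take $t=q^{\beta i/2}$. By Proposition 3.1(ii),
$$
\big\|\phi_{k,j}*|G_k|\big\|_\infty\lesssim t+1+q^{\beta(j-L(t))}\le2t+\frac{q^{\beta i}}{\log^4(e+t)}\lesssim\frac{q^{\beta i}}{(1+i)^4}.
$$
For each $k$, the sets $A_{k,j}$, $j\in\mathbb Z$, partition $\mathbb R^d\setminus\{0\}$. Thus (2.2) and Lemma 4.1 yield
$$
\begin{aligned}
\Big\|\sum_k|\widehat{\nu_k}\,\widehat{G_k}|\Big\|_2
&\lesssim\sum_{j\in\mathbb Z}\min\{q^j,1\}\,q^{-\beta(j-m)_+/2}\Big\|\sum_k\mathbf 1_{A_{k,j}}|\widehat{G_k}|\Big\|_2\\
&\lesssim\|f\|_1^{1/2}\sum_{j\in\mathbb Z}\frac{\min\{q^j,1\}}{(1+(j-m)_+)^2}\ \lesssim\ m\,\|f\|_1^{1/2}. \qquad\blacksquare
\end{aligned}
$$

## 5. Estimates for the maximal function and the singular Radon transform

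**Proof of Theorems 1.1 and 1.2.** Apply Proposition 4.2 to each measure $\nu^n$ of Lemma 2.1, multiply by $c_n$, and sum in $n$. By Proposition 3.1(i), almost everywhere outside $\mathcal O$ we obtain
$$
\mu_k*f=c\,\phi_{k,0}*F_k+u_k+v_k,\qquad |k|\le N, \tag{5.1}
$$
where
$$
\sum_k\|u_k\|_1\lesssim\int\Phi(|f|),\qquad\Big\|\sum_k|\widehat{v_k}|\Big\|_2^2\lesssim\|f\|_1 .
$$
By Plancherel's theorem, the second bound controls both $\sum_k\|v_k\|_2^2$ and $\|\sum_kv_k\|_2^2$. By Proposition 3.1(ii), the first term on the right of (5.1) is bounded by a constant $C_0$. It vanishes if $\int d\mu=0$. Since $|\mathcal O|\lesssim\|f\|_1$, Chebyshev's inequality gives
$$
\big|\{\max_k|\mu_k*f|>C_0+2\}\big|\lesssim\int\Phi(|f|),
$$
and, if $\int d\mu=0$,
$$
\big|\{|T_Nf|>2\}\big|\lesssim\int\Phi(|f|).
$$
Replace $f$ by $(C_0+2)f/\alpha$, and note that $A\Phi(t)\le\Phi(At)$ for $A\ge1$. This proves (1.1) for $\max_{|k|\le N}|\mu_k*f|$ and, when $\int d\mu=0$, for $T_N$, with constants independent of $N$. Theorem 1.1 follows on letting $N\to\infty$.

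It remains to pass to the limit in $T_N$ when $\int d\mu=0$. By (2.2) and the disjointness of the $A_{k,j}$ in $k$,
$$
\sum_{k\in\mathbb Z}|\widehat{\mu_k}|\lesssim\sum_nc_nm_n<\infty .
$$
So $T_Ng$ converges in $L^2$ for every $g\in L^2$. Take $g=f\mathbf 1_{\{|f|\le R\}}$. For each $\alpha>0$,
$$
\sup_N|\{|T_N(f-g)|>\alpha\}|\le\int_{|f|>R}\Phi(C|f|/\alpha)\longrightarrow0\qquad(R\to\infty).
$$
Hence $T_Nf$ is Cauchy in measure. Its limit satisfies (1.1), by Fatou's lemma along an almost everywhere convergent subsequence. This proves Theorem 1.2. ∎

## 6. Measures of higher codimension

**Proof of Theorem 1.3.** The normalization (2.1), Proposition 3.1 and Lemma 4.1 remain available, now with the $\beta$ of (1.2). Only Lemma 2.1 and Proposition 4.2 must be replaced.

Put $c=\int d\mu$ and $\nu=\mu-c\phi$. Choose a Schwartz function $\eta$ such that $\widehat\eta$ is supported in $\{q^{-1}<|\xi|<q\}$ and $\sum_j\widehat\eta(q^{-j}\xi)^3=1$ for $\xi\neq0$. Then
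$$
\nu_k=\sum_{j\in\mathbb Z}\nu_{k}^{(j)},\qquad\nu_{k}^{(j)}=\nu_k*\eta_{k,j}*\eta_{k,j}*\eta_{k,j}.
$$
By (1.3) and rescaling, convolution with $\nu_k*\eta_{k,j}$ has norm $O(q^{-j\beta/p'})$ on $L^p$ for $j\ge1$. An $L^p$ multiplier is bounded by its operator norm, and $\widehat\nu(\xi)=O(|\xi|)$. Consequently
$$
\big|\widehat{\nu_{k}^{(j)}}\big|\lesssim\min\{q^j,q^{-j\beta/p'}\}\,\mathbf 1_{A_{k,j-1}\cup A_{k,j}}. \tag{6.1}
$$

Let $D=(2p+1)/(p-1)$ and $L(t)=\lceil\frac D\beta\log_q\log(e+t)\rceil$. Define $G_k$ and $H_k$ by (4.3). As before, $u_k=\nu_k*H_k$ satisfies $\sum_k\|u_k\|_1\lesssim\int\Phi(|f|)$. Inequality (4.4) with $t=q^{\beta j/2}$, together with Proposition 3.1(ii), gives
$$
\big\|\,|\eta_{k,j}|*|G_k|\,\big\|_\infty\lesssim q^{\beta j}j^{-D},\qquad j\ge1. \tag{6.2}
$$
We split once more:
$$
G'_{k,j}=G_k\mathbf 1_{\{\kappa<k-j_+\}},\qquad G''_{k,j}=G_k-G'_{k,j}.
$$

For fixed $j$, the functions $G'_{k,j}$ have the form required in Lemma 4.1. By Proposition 3.1(ii), $\phi_{k,j'}*|G'_{k,j}|\lesssim1$ for $j'\le j$. Apply Lemma 4.1 with the indices $j-1$ and $j$, and use (6.1). This gives
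$$
\Big\|\sum_k|\widehat{v_k}|\Big\|_2\lesssim\|f\|_1^{1/2},\qquad\text{where } v_k=\sum_j\nu_{k}^{(j)}*G'_{k,j}.
$$

The functions $G''_{k,j}$ vanish for $j\le0$. For $j\ge1$ they vanish outside $\{k-j\le\kappa<k\}$, so $\sum_k\|G''_{k,j}\|_1\le j\|f\|_1$. Let $z_{k,j}=\nu_k*\eta_{k,j}*\eta_{k,j}*G''_{k,j}$. By the $L^p$ bound above and (6.2),
$$
\sum_k\|z_{k,j}\|_p^p\lesssim q^{-j\beta(p-1)}\sum_k\|\eta_{k,j}*G''_{k,j}\|_\infty^{p-1}\|G''_{k,j}\|_1\lesssim j^{1-D(p-1)}\|f\|_1=j^{-2p}\|f\|_1 .
$$
As in [10], we use the inequality
$$
\Big\|\sum_k\eta_{k,j}*z_k\Big\|_p\lesssim\Big(\sum_k\|z_k\|_p^p\Big)^{1/p}.
$$
It is trivial for $p=1$, follows from Plancherel's theorem for $p=2$, and holds in between by interpolation. Summing in $j$, we find that $w_k=\sum_{j\ge1}\eta_{k,j}*z_{k,j}$ satisfies
$$
\Big\|\sum_kw_k\Big\|_p^p+\sum_k\|w_k\|_p^p\lesssim\|f\|_1 .
$$

Now $\nu_k*G_k=v_k+w_k$, so (5.1) holds with the additional term $w_k$. That term is handled by Chebyshev's inequality in $L^p$. Also, (6.1) shows that $\sum_{k\in\mathbb Z}|\widehat{\nu_k}|$ is bounded. The rest of §5 applies without change. ∎
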